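\documentclass[reqno,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dd}{\mathop{}\!d}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\divv}{div}

\begin{document}

\title[Maximal Regularity via Dyadic Freezing]{Non-Autonomous Maximal Regularity for Divergence Form Operators via Dyadic Freezing}
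\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fackler's theorem on maximal $L^q(L^p)$-regularity for divergence form operators whose coefficients are $VMO$ in space and H\"older continuous of order greater than $\frac12$ in time.
\end{abstract}

\keywords{non-autonomous maximal regularity, divergence form operators, $VMO$ coefficients, freezing of coefficients}
\subjclass[2020]{Primary 35B65; Secondary 35K20, 47D06.}

\maketitle

\section{Introduction}

The subject of this note is the non-autonomous Cauchy problem
\begin{equation}\label{nacp}\tag{NACP}
\left\{
\begin{aligned}
\dot u(t) + L(t)u(t) & = f(t) \\
u(0) & = u_0
\end{aligned}
\right.
\end{equation}
on a finite interval $[0,T]$, where $L(t) = -\divv(A(t,\cdot)\nabla\,\cdot)$ is an elliptic operator with real coefficients and Dirichlet boundary conditions on a bounded domain $\Omega \subset \IR^N$. Write $L_p(t)$ for its realization on $L^p = L^p(\Omega)$ and $L^q(X)$ for $L^q([0,T];X)$. We say that \eqref{nacp} has \emph{maximal $L^q(L^p)$-regularity} if the following holds. For every $f \in L^q(L^p)$ and every $u_0$ in the real interpolation space $Z = (D(L_p(0)),L^p)_{1/q,q}$ there is exactly one solution $u \in W^{1,q}([0,T];L^p)$ with $u(t) \in D(L_p(t))$ for almost all $t$, and this solution satisfies
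\begin{equation}\label{eq:mr}
\norm{u}_{W^{1,q}([0,T];L^p)} + \norm{L_p(\cdot)u(\cdot)}_{L^q(L^p)} \le C \bigl( \norm{u_0}_Z + \norm{f}_{L^q(L^p)} \bigr)
\end{equation}
with $C$ independent of the data.

For time independent coefficients this property follows from a classical theorem of Lamberton~\cite{Lam87}. In general the domains $D(L_p(t))$ vary with $t$, and some regularity in time is needed. For $p = 2$, H\"older continuity of order $\beta > \frac12$ suffices by the work of Ouhabaz--Spina~\cite{OS10} and Haak--Ouhabaz~\cite{HO15}. The order $\frac12$ does not, as was shown by Fackler for abstract forms~\cite{Fac17} and by Niebel for differential operators~\cite{Nie26}.

For $p \neq 2$, Hieber and Monniaux~\cite{HM00a} treated coefficients that are $C^1$ in space. The main result of Fackler's article~\cite[Theorem~6.6]{Fac15} gives maximal $L^q(L^p)$-regularity on $C^1$ domains for all $p \in [2,\infty)$ and $q \in (1,\infty)$ if the coefficients are only $VMO$ in space and $\beta$-H\"older continuous in time for some $\beta > \frac12$. Fackler later covered $p < 2$ and fractional Sobolev regularity in time~\cite{Fac18}, and Bechtel obtained weighted estimates for systems on $\IR^N$ under mixed space-time regularity~\cite{Bec22}. These last three articles share one strategy. The singular term in the representation formula of Acquistapace and Terreni~\cite{AT87} is viewed, following~\cite{HM00b}, as a pseudodifferential operator with operator-valued symbol. It is estimated by the theorems of~\cite{PS06,HP08}, which require $\mathcal R$-bounds for the resolvents. The remaining terms are estimated with the help of the solution of the Kato square root problem. The proof in~\cite{Fac15} also involves Gaussian bounds, Riesz transforms, bounded imaginary powers and extrapolation scales.

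We prove \cite[Theorem~6.6]{Fac15} in full, as Theorem~\ref{thm:main} below, without invoking any of these tools. We keep the representation formula and add two observations. First, the singular term is controlled by the autonomous theory alone. Freezing the coefficients on $2^n$ time intervals gives an operator of norm $O(n+1)$ on $L^q(L^p)$, whereas two consecutive such operators differ by $O(2^{-n(\beta-1/2)})$ on $L^2(L^2)$. By interpolation the differences are summable. Secondly, the other terms need no information on square roots. An estimate for $(\lambda + L(t))^{-1}\divv$ is enough, and for $p \ge 2$ it follows by testing the equation with a power of the solution.

Besides textbook material, including Lions' existence theorem for weak solutions, we quote two results. Both concern time independent coefficients: Lamberton's theorem, and the elliptic $W^{1,p}$-estimate of Auscher and Qafsaoui~\cite{AQ02}, which is also used in~\cite{Fac15}. We do not reprove the abstract criterion on UMD spaces or the result on Robin boundary conditions in~\cite{Fac15}, nor the extensions in~\cite{Fac18,Bec22}.

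Several of our devices are borrowed. The passage from a weak solution to a Volterra equation follows~\cite{HO15}. Interpolating geometric decay on $L^2$ against a crude bound on $L^p$ is familiar from harmonic analysis, see for instance~\cite{DR86}, and the dyadic telescoping is that of Kolmogorov's continuity criterion. The test functions are those of Moser iteration, and the resulting semigroup bound is the dual form of a well-known gradient estimate for exponents below $2$, compare~\cite{CD03}. As far as we know, the treatment of the singular term in Proposition~\ref{prop:S} is new.

Section~\ref{sec:background} fixes the setting and recalls the representation formula. Section~\ref{sec:freezing} reduces maximal regularity to an elliptic gradient estimate, and Section~\ref{sec:vmo} checks this estimate for $VMO$ coefficients.

\section{Mathematical Background}\label{sec:background}

Throughout, $\Omega \subset \IR^N$ is a bounded domain, $p \in [2,\infty)$ and $q \in (1,\infty)$. The function $A\colon [0,T] \times \Omega \to \IR^{N \times N}$ is bounded and measurable, and we write $A(t) = A(t,\cdot)$. We assume that there are $\alpha_0 > 0$, $M \ge 0$ and $\beta \in (\frac12,1]$ such that for all $s,t \in [0,T]$
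\begin{align}
A(t,x)\xi \cdot \xi & \ge \alpha_0 \abs{\xi}^2 \quad \text{for almost all } x \in \Omega \text{ and all } \xi \in \IR^N, \label{eq:E}\tag{E} \\
\norm{A(t) - A(s)}_\infty & \le M \abs{t-s}^\beta. \label{eq:H}\tag{H}
\end{align}
Function spaces are complex. Constants implicit in $\lesssim$ may depend on $\Omega$, $T$, $A$, $p$ and $q$, but on nothing else.

\subsection{Elliptic operators and their semigroups}

Let $V = W_0^{1,2}(\Omega)$ with antidual $V'$, and define $L(t) \in \cB(V,V')$ by $\langle L(t)v,w \rangle = \int_\Omega A(t)\nabla v \cdot \overline{\nabla w}$. We recall some standard facts from~\cite[Chapters~1 and~4]{Ouh05}. The operator $L(t)$ is invertible, and $-L(t)$ generates an exponentially stable, bounded analytic semigroup on $V'$ which restricts to such a semigroup on $L^2$. The angles and bounds, as well as the norm of $L(t)^{-1}$, are uniform in $t$. Since the coefficients are real, the semigroup is contractive in the $L^\rho$-norm for every $\rho \in [1,\infty]$. Its negative generator on $L^p$ is the restriction $L_p(t)$ of $L(t)$ to
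\[
D(L_p(t)) = \{ v \in V \cap L^p : L(t)v \in L^p \}.
\]

By~\eqref{eq:H} and the Cauchy integral for the semigroup, $(r,t) \mapsto L(t)^j e^{-rL(t)}$ is continuous from $(0,\infty) \times [0,T]$ to $\cB(V',V)$ for $j = 0,1$. Further, by Pettis' theorem, a measurable $L^2$-valued function that takes its values in $L^p$ is measurable in $L^p$. These two facts settle all questions of measurability below.

\subsection{Autonomous maximal regularity}

In the next theorem, analyticity comes from Stein interpolation~\cite[Chapter~3]{Ouh05}. The case $q = p$ of the second assertion is due to Lamberton~\cite{Lam87}, and its independence of $q$ is shown in~\cite{CV86}.

\begin{theorem}\label{thm:lamberton}
Let $\Sigma$ be a $\sigma$-finite measure space. Suppose that $-B$ generates a bounded analytic semigroup on $L^2(\Sigma)$ that is contractive in the $L^\rho$-norm for every $\rho \in [1,\infty]$. Then the induced semigroup on $L^p(\Sigma)$ is bounded analytic, and $f \mapsto B\int_0^{\cdot} e^{-(\cdot-s)B} f(s) \dd s$ defines a bounded operator on $L^q(L^p(\Sigma))$.
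\end{theorem}

For $\tau \in [0,T]$ consider the operator with coefficients frozen at time $\tau$,
\[
(S_\tau f)(t) = L(\tau) \int_0^t e^{-(t-s)L(\tau)} f(s) \dd s.
\]
Then for all $\tau \in [0,T]$, $r > 0$ and $j = 0,1,2$ we have
\begin{equation}\label{eq:frozen}
\norm{L(\tau)^j e^{-rL(\tau)}}_{\cB(L^p)} \lesssim r^{-j}, \qquad \norm{S_\tau}_{\cB(L^q(L^p))} \lesssim 1.
\end{equation}
To see that the constants are uniform in $\tau$, take any sequence $(\tau_k)$ in $[0,T]$ and apply Theorem~\ref{thm:lamberton} to $B = \bigoplus_k L_2(\tau_k)$ on $\Sigma = \IN \times \Omega$. This shows that the best constants are bounded along every sequence.

\subsection{The Acquistapace--Terreni formula}

By Lions' theorem~\cite{Lio61}, for $f \in L^2(V')$ and $u_0 \in L^2$ the problem~\eqref{nacp} has a \emph{weak solution} $u \in L^2(V) \cap W^{1,2}([0,T];V')$. For each fixed $t$ it satisfies
\[
\dot u(s) + L(t)u(s) = f(s) + (L(t)-L(s))u(s) \qquad \text{for almost all } s.
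\]
Variation of constants in $V'$ therefore gives
\begin{equation}\label{eq:at}
\begin{split}
u(t) = e^{-tL(t)}u_0 & + \int_0^t e^{-(t-s)L(t)} f(s) \dd s \\
& + \int_0^t e^{-(t-s)L(t)} (L(t)-L(s)) u(s) \dd s.
\end{split}
\end{equation}
Applying $L(t)$ to the three terms will lead us to the operators
\begin{gather*}
(Ru_0)(t) = L(t)e^{-tL(t)}u_0, \qquad (Sf)(t) = (S_t f)(t), \\
(Qg)(t) = \int_0^t L(t)e^{-(t-s)L(t)} (L(t)-L(s)) L(s)^{-1} g(s) \dd s.
\end{gather*}

\section{Maximal Regularity via Dyadic Freezing}\label{sec:freezing}

\subsection{The singular term}

Let $\cD = C_c^\infty((0,T) \times \Omega)$, which is dense in $L^q(L^p)$. Extend $f \in \cD$ by zero and let $\hat f$ be its Fourier transform in time. The Fourier transform of $\one_{(0,\infty)}(r)e^{-rL_2(\tau)}$ is $(i\xi + L_2(\tau))^{-1}$, and $\hat f$ decays rapidly. Hence $(S_\tau f)(t) \in L^2$ is defined for all $\tau, t \in [0,T]$, and
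\begin{equation}\label{eq:multiplier}
(S_\tau f)(t) = \frac{1}{2\pi} \int_\IR e^{it\xi} m_\tau(\xi) \hat f(\xi) \dd\xi, \qquad m_\tau(\xi) = \Id - i\xi(i\xi + L_2(\tau))^{-1},
\end{equation}
where $m_\tau(\xi)$ is uniformly bounded in $\cB(L^2)$. The resolvent estimate in the following proof is that of~\cite[Corollary~2.2]{HO15}.

\begin{lemma}\label{lem:hilbert}
For $\sigma,\tau \in [0,T]$ one has $\norm{S_\tau - S_\sigma}_{\cB(L^2(L^2))} \lesssim \abs{\tau-\sigma}^\beta$. Moreover, for $f \in \cD$ the map $(\tau,t) \mapsto (S_\tau f)(t) \in L^2$ is continuous.
\end{lemma}

\begin{proof}
Let $\xi \neq 0$ and $g_1,g_2 \in L^2$. Put $v = (i\xi + L_2(\tau))^{-1}g_1$ and $w = (-i\xi + L_2(\sigma)^*)^{-1}g_2$. By~\eqref{eq:E} and sectoriality,
\[
\alpha_0 \norm{\nabla v}_2^2 \le \Re (g_1|v) \lesssim \abs{\xi}^{-1} \norm{g_1}_2^2.
\]
In the same way $\norm{\nabla w}_2^2 \lesssim \abs{\xi}^{-1}\norm{g_2}_2^2$. The resolvent identity and~\eqref{eq:H} give
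\begin{align*}
\bigl| \bigl( (m_\tau(\xi) - m_\sigma(\xi))g_1 \big| g_2 \bigr) \bigr| & = \abs{\xi} \, \Bigl| \int_\Omega (A(\tau)-A(\sigma)) \nabla v \cdot \overline{\nabla w} \Bigr| \\
& \lesssim \abs{\tau-\sigma}^\beta \norm{g_1}_2 \norm{g_2}_2.
\end{align*}
Both assertions now follow from~\eqref{eq:multiplier}, the first by Plancherel's theorem and the second by dominated convergence.
\end{proof}

We come to the main step. It requires no spatial regularity of $A$ or $\Omega$.

\begin{proposition}\label{prop:S}
For all $f \in \cD$ one has $\norm{Sf}_{L^q(L^p)} \lesssim \norm{f}_{L^q(L^p)}$.
\end{proposition}

\begin{proof}
For $n \in \IN_0$ divide $[0,T)$ into $2^n$ intervals $I = [\tau_I,\tau_I + h)$ of length $h = 2^{-n}T$, and set
\[
S^{(n)} f = \sum_I \one_I S_{\tau_I} f.
\]

\emph{Step 1: slow growth on $L^q(L^p)$.} Extend $f \in L^q(L^p)$ by zero and let $I^* = [\tau_I - h,\tau_I + h)$. For $t \in I$, split the integral defining $(S_{\tau_I}f)(t)$ at $s = \tau_I - h$. To the left of this point we have $t - s \ge h$. So the first estimate in~\eqref{eq:frozen} gives, for almost all $t \in I$,
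\[
\norm{(S^{(n)}f)(t)}_p \lesssim \norm{(S_{\tau_I}(\one_{I^*}f))(t)}_p + \int_h^T \norm{f(t-r)}_p \frac{\dd r}{r}.
\]
The last term has norm at most $\log(T/h)\norm{f}_{L^q(L^p)}$ in $L^q([0,T])$. For the first term we use the second estimate in~\eqref{eq:frozen}. No point lies in more than two of the $I^*$, and therefore
\[
\sum_I \norm{S_{\tau_I}(\one_{I^*}f)}_{L^q(L^p)}^q \lesssim \sum_I \norm{\one_{I^*}f}_{L^q(L^p)}^q \le 2\norm{f}_{L^q(L^p)}^q.
\]
Thus, for every $p \in [2,\infty)$ and $q \in (1,\infty)$,
\begin{equation}\label{eq:growth}
\norm{S^{(n)}}_{\cB(L^q(L^p))} \lesssim n+1.
\end{equation}

\emph{Step 2: geometric decay on $L^2(L^2)$.} On each of the $2^{n+1}$ intervals of generation $n+1$, the function $S^{(n+1)}f - S^{(n)}f$ equals $(S_\tau - S_\sigma)f$ for some $\tau,\sigma$ with $\abs{\tau-\sigma} \le 2^{-n}T$. Apply Lemma~\ref{lem:hilbert} to each interval and add the squares. This yields
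\begin{equation}\label{eq:decay}
\norm{S^{(n+1)} - S^{(n)}}_{\cB(L^2(L^2))} \lesssim 2^{n/2}\,2^{-n\beta}.
\end{equation}

\emph{Step 3: interpolation.} Choose $\theta \in (0,1)$ so small that
\[
\frac1p = \frac\theta2 + \frac{1-\theta}{p_1}, \qquad \frac1q = \frac\theta2 + \frac{1-\theta}{q_1}
\]
define exponents $p_1 \in [2,\infty)$ and $q_1 \in (1,\infty)$. We interpolate between~\eqref{eq:decay} and the estimate~\eqref{eq:growth} for $(p_1,q_1)$. The Riesz--Thorin theorem for mixed norms~\cite{BP61} gives
\[
\norm{S^{(n+1)} - S^{(n)}}_{\cB(L^q(L^p))} \lesssim (n+1)^{1-\theta}\,2^{-n\theta(\beta-1/2)}.
\]
This is summable because $\beta > \frac12$, so the $S^{(n)}$ are uniformly bounded on $L^q(L^p)$. For $f \in \cD$ and $t \in [0,T)$, Lemma~\ref{lem:hilbert} shows that $(S^{(n)}f)(t) \to (Sf)(t)$ in $L^2$. Hence $\norm{(Sf)(t)}_p \le \liminf_n \norm{(S^{(n)}f)(t)}_p$, and Fatou's lemma finishes the proof.
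\end{proof}

\subsection{The remaining terms}

One estimate takes care of both $Q$ and $R$.

\begin{lemma}\label{lem:div}
For $s,t \in [0,T]$, $r > 0$, $j = 0,1$ and $x \in W_0^{1,p}(\Omega)$ one has
\[
\norm{L(t)^j e^{-rL(t)} (L(t)-L(s))x}_p \lesssim \abs{t-s}^\beta r^{-j-1/2} \norm{\nabla x}_p.
\]
\end{lemma}

\begin{proof}
We may assume that $x$ is real. Write $L = L(t)$ and $F = (A(s)-A(t))\nabla x$, so that $(L(t)-L(s))x = \divv F$. The function $v = (r^{-1} + L)^{-1} \divv F \in V$ is real as well. For $k \in \IN$ put
\[
\psi(y) = y \min(\abs{y},k)^{p-2}, \qquad v_k = \min(\abs{v},k).
\]
Since $p \ge 2$, the function $\psi$ is Lipschitz and piecewise $C^1$, with $\psi(0) = 0$. Hence $\psi(v) \in V$. Moreover, $v\psi(v) \ge v_k^p$ and $0 \le \psi'(v) \le (p-1)v_k^{p-2}$. Testing the equation $r^{-1}v + Lv = \divv F$ with $\psi(v)$ gives
\begin{align*}
r^{-1} \norm{v_k}_p^p & \le \int_\Omega \psi'(v) \bigl( \abs{F}\abs{\nabla v} - \alpha_0 \abs{\nabla v}^2 \bigr) \\
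& \le \frac{p-1}{4\alpha_0} \int_\Omega v_k^{p-2} \abs{F}^2 \le \frac{p-1}{4\alpha_0} \norm{v_k}_p^{p-2} \norm{F}_p^2.
\end{align*}
As $\norm{v_k}_p$ is finite, we may cancel and let $k \to \infty$ to get $\norm{v}_p \lesssim r^{1/2}\norm{F}_p$. Now~\eqref{eq:frozen} yields
\[
\norm{L^j e^{-rL} \divv F}_p = \norm{(r^{-1}L^j + L^{j+1}) e^{-rL} v}_p \lesssim r^{-j-1/2} \norm{F}_p.
\]
Finally, $\norm{F}_p \lesssim \abs{t-s}^\beta \norm{\nabla x}_p$ by~\eqref{eq:H}.
\end{proof}

\subsection{A criterion for maximal regularity}

Spatial regularity will enter only through the following condition: for all $t \in [0,T]$ and $g \in L^p$,
\begin{equation}\label{eq:G}\tag{G$_p$}
L(t)^{-1}g \in W_0^{1,p}(\Omega) \qquad \text{and} \qquad \norm{\nabla L(t)^{-1}g}_p \lesssim \norm{g}_p.
\end{equation}
For $p = 2$ it always holds, by the uniform invertibility of $L(t)\colon V \to V'$.

\begin{theorem}\label{thm:criterion}
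Let $\Omega$ be a bounded domain and $p \in [2,\infty)$. If \eqref{eq:E}, \eqref{eq:H} and \eqref{eq:G} hold, then \eqref{nacp} has maximal $L^q(L^p)$-regularity for all $q \in (1,\infty)$.
\end{theorem}

\begin{proof}
\emph{The operator $R$.} Let $u_0 \in Z$. For any $x \in D(L_p(0))$ we have
\[
(Ru_0)(t) = L(t)e^{-tL(t)}(u_0-x) + e^{-tL(t)}L(0)x + e^{-tL(t)}(L(t)-L(0))x.
\]
By~\eqref{eq:frozen}, Lemma~\ref{lem:div} and~\eqref{eq:G},
\[
\norm{(Ru_0)(t)}_p \lesssim t^{-1}\norm{u_0-x}_p + (1 + t^{\beta-1/2}) \norm{L(0)x}_p.
\]
Taking the infimum over $x$ gives $\norm{(Ru_0)(t)}_p \lesssim t^{-1}K(t,u_0)$, where $K$ is the $K$-functional of the couple $(L^p,D(L_p(0)))$. The $L^q((0,\infty))$-norm of $t^{-1}K(t,u_0)$ is the norm of $u_0$ in $(L^p,D(L_p(0)))_{1-1/q,q} = Z$. Hence $\norm{Ru_0}_{L^q(L^p)} \lesssim \norm{u_0}_Z$.

\emph{The operator $Q$.} By Lemma~\ref{lem:div} and~\eqref{eq:G}, used with the exponents $2$ and $p$, the kernel of $Q$ has norm $\lesssim (t-s)^{\beta-3/2}$ in both $\cB(L^2)$ and $\cB(L^p)$. Give $L^1(L^2)$ and $L^q(L^p)$ the equivalent norms with weight $e^{-\mu t}$. By Young's inequality, the norm of $Q$ on either space is then at most a constant times $\int_0^T e^{-\mu r} r^{\beta-3/2} \dd r$. Since $\beta > \frac12$, this tends to $0$ as $\mu \to \infty$. So the Neumann series $\sum_{k \ge 0} Q^k$ inverts $\Id - Q$ on both spaces.

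\emph{Existence for $f \in \cD$.} Let $u$ be the weak solution. The first two terms in~\eqref{eq:at} lie in $D(L_2(t))$ for all $t > 0$. For the third, Lemma~\ref{lem:div} with exponent $2$ gives
\[
\int_0^t \norm{L(t)e^{-(t-s)L(t)}(L(t)-L(s))u(s)}_2 \dd s \lesssim \int_0^t (t-s)^{\beta-3/2} \norm{\nabla u(s)}_2 \dd s,
\]
and the right hand side is square integrable in $t$ because $u \in L^2(V)$. As $L_2(t)$ is closed, it follows that $u(t) \in D(L_2(t))$ for almost all $t$ and that $L(t)$ may be taken under the last integral in~\eqref{eq:at}. By Proposition~\ref{prop:S} and the bound for $R$ we have $Ru_0 + Sf \in L^q(L^p) \subset L^1(L^2)$. Therefore $g = L(\cdot)u(\cdot)$ lies in $L^1(L^2)$ and satisfies
\[
g = Ru_0 + Sf + Qg.
\]
Thus $g = \sum_{k \ge 0} Q^k(Ru_0 + Sf)$. This series converges in $L^q(L^p)$, and
\[
\norm{g}_{L^q(L^p)} \lesssim \norm{u_0}_Z + \norm{f}_{L^q(L^p)}.
\]
By~\eqref{eq:G}, $u(t) = L(t)^{-1}g(t)$ lies in $D(L_p(t))$ for almost all $t$. Since $\dot u = f - g$ and $u(0) = u_0 \in Z \hookrightarrow L^p$, we obtain $u \in W^{1,q}([0,T];L^p)$ and~\eqref{eq:mr}.

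\emph{Uniqueness.} Let $u$ be the difference of two solutions with the same data. Then $\norm{u}_2^2$ is absolutely continuous, vanishes at $0$ and has derivative $-2\Re(L(t)u(t)|u(t)) \le 0$. So $u = 0$.

\emph{Existence for general $f$.} Choose $f_n \in \cD$ with $f_n \to f$ in $L^q(L^p)$, and let $u_n$ be the solutions with initial value $u_0$. By~\eqref{eq:mr} applied to differences, $u_n$ converges to some $u$ in $W^{1,q}([0,T];L^p)$. Hence $u(0) = u_0$ and $L_p(\cdot)u_n(\cdot) \to f - \dot u$ in $L^q(L^p)$. Pass to a subsequence that converges for almost all $t$. The closedness of $L_p(t)$ shows that $u(t) \in D(L_p(t))$ and $L_p(t)u(t) = f(t) - \dot u(t)$ almost everywhere. The estimate~\eqref{eq:mr} persists in the limit.
\end{proof}

\section{Maximal Regularity for Coefficients of Vanishing Mean Oscillation}\label{sec:vmo}

\subsection{Dimensions two and higher}

A function $a \in L^\infty(\Omega)$ belongs to $VMO(\Omega)$ if
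\[
\lim_{r \downarrow 0} \, \sup_B \frac{1}{\abs{B}} \int_B \abs{a - a_B} = 0,
\]
where $B$ runs through the balls in $\Omega$ of radius at most $r$ and $a_B$ is the mean of $a$ over $B$. We use the following stationary result, and need no information on its constant.

\begin{theorem}[{\cite[Theorem~1]{AQ02}}]\label{thm:aq}
Let $N \ge 2$ and let $\Omega \subset \IR^N$ be a bounded $C^1$ domain. Let $A_0 \in L^\infty(\Omega;\IR^{N \times N})$ be uniformly elliptic with entries in $VMO(\Omega)$. Then for each $F \in L^p(\Omega;\IC^N)$ the equation $\divv(A_0\nabla v) = \divv F$ has a unique solution $v \in W_0^{1,p}(\Omega)$, and $\norm{\nabla v}_p \le C\norm{F}_p$ with $C$ independent of $F$.
\end{theorem}

We can now prove \cite[Theorem~6.6]{Fac15}.\footnote{In the estimate stated there, the norm of $f$ is misprinted as that of $L^q([0,T];L^q(\Omega))$.}

\begin{theorem}\label{thm:main}
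Let $N \ge 2$, let $\Omega \subset \IR^N$ be a bounded $C^1$ domain, and let $p \in [2,\infty)$ and $q \in (1,\infty)$. Suppose that $A\colon [0,T] \times \Omega \to \IR^{N \times N}$ is bounded and measurable and that
\begin{enumerate}[label=\normalfont(\alph*)]
\item $A$ satisfies the uniform ellipticity condition~\eqref{eq:E},
\item the entries of $A(t,\cdot)$ lie in $VMO(\Omega)$ for each $t \in [0,T]$,
\item $A$ satisfies the H\"older condition~\eqref{eq:H} for some $\beta \in (\frac12,1]$.
\end{enumerate}
Then for all $f \in L^q([0,T];L^p(\Omega))$ and all $u_0 \in (D(L_p(0)),L^p(\Omega))_{1/q,q}$ the problem
\[
\left\{
\begin{aligned}
\partial_t u - \divv(A\nabla u) & = f && \text{in } (0,T) \times \Omega \\
u & = 0 && \text{on } (0,T) \times \partial\Omega \\
u(0,\cdot) & = u_0 && \text{in } \Omega
\end{aligned}
\right.
\]
has exactly one solution $u \in W^{1,q}([0,T];L^p(\Omega))$ with $u(t) \in D(L_p(t))$ for almost all $t$. Moreover, $L_p(\cdot)u(\cdot) \in L^q([0,T];L^p(\Omega))$ and the estimate~\eqref{eq:mr} holds.
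\end{theorem}

\begin{proof}
By Theorem~\ref{thm:criterion} it suffices to verify~\eqref{eq:G}. Since $\Omega$ is bounded, every element of $W^{-1,p}(\Omega)$ is the divergence of an $L^p$ vector field. So Theorem~\ref{thm:aq} says that each $L(t)$ restricts to an isomorphism $W_0^{1,p}(\Omega) \to W^{-1,p}(\Omega)$. By~\eqref{eq:H} these isomorphisms depend continuously on $t$ in operator norm. Their inverses are then continuous in $t$ too, and hence bounded on the compact interval $[0,T]$. Together with the embedding $L^p(\Omega) \hookrightarrow W^{-1,p}(\Omega)$ this gives~\eqref{eq:G}.
\end{proof}

\begin{remark}
In~\cite{Fac15} the functions $A(t,\cdot)$ are assumed to have a common $VMO$ modulus. This is automatic from (b) and (c) by compactness, and the proof above does not refer to it.
\end{remark}

\subsection{A comment on dimension one}

If $\Omega$ is a bounded interval, then \eqref{eq:G} holds without any spatial regularity. Indeed, let $g \in L^p$ be real and $v = L(t)^{-1}g$. The flux $w = A(t)v'$ is absolutely continuous with $w' = -g$. It has a zero because $\int_\Omega w/A(t) = \int_\Omega v' = 0$. Hence $\norm{v'}_\infty \le \alpha_0^{-1}\norm{g}_1$. Theorem~\ref{thm:criterion} therefore gives maximal $L^q(L^p)$-regularity for all $p \in [2,\infty)$ and $q \in (1,\infty)$ under \eqref{eq:E} and \eqref{eq:H} alone. This confirms, for $p \ge 2$, the result anticipated in~\cite[Section~6.2]{Fac15}.

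\end{document}
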